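# Optimal Strong Approximations for Partitioning-Based Series Estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearized $t$-statistic process of a partitioning-based regression estimator with mesh $h$ is coupled with a Gaussian process at the uniform rate $\log n/\sqrt{nh^d}$, for any number $d$ of covariates, with or without bias correction. For sub-exponential errors this replaces the requirement $nh^{3d}\to\infty$ of Cattaneo, Farrell and Feng by $nh^d/\log^2n\to\infty$, which is shown to be necessary. For well-conditioned bases the same rate holds with only $2+\nu$ moments, under a side condition that is necessary up to logarithms. This is a polynomial improvement even when $d=1$. The results also cover bases that are not local. They follow from a new coupling for sums of independent vectors, whose error in each direction has a tail bound free of the dimension and of the covariance matrix.

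## 1. Introduction

Let $(y_i,x_i)$, $1\le i\le n$, be a random sample with
$$y_i=\mu(x_i)+\varepsilon_i,\qquad \mathbb E[\varepsilon_i|x_i]=0,\qquad \mathbb E[\varepsilon_i^2|x_i]=\sigma^2(x_i),$$
where $x_i\in\mathcal X\subset\mathbb R^d$. A partitioning-based estimator of $\mu$ regresses $y_i$ on $K\asymp h^{-d}$ functions, each supported on a few cells of a partition with mesh $h$. The effective sample size is $N=nh^d$.

Cattaneo, Farrell and Feng [4], henceforth CFF, base uniform inference on a Gaussian coupling of the entire $t$-statistic process. For $d=1$, and for the Haar basis, their error is of order $N^{-1/2}$ up to logarithms when $\varepsilon_i$ is sub-exponential, and $n^{1/(2+\nu)}N^{-1/2}$ when $\varepsilon_i$ has $2+\nu$ moments. Two of their bias corrections can add a term of order $N^{-1/4}$. For other bases with $d\ge2$ their error is $(nh^{3d})^{-1/6}$, up to logarithms. This excludes the mean-square optimal partition whenever the order of the basis is at most $d$, as for linear splines in the plane.

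The first contribution of this paper (Section 3) is a coupling inequality. A sum of independent centered vectors of Euclidean norm at most $b$ can be coupled with a Gaussian vector so that, in each direction, the error exceeds $Cbp$ with probability at most $e^{-p}$. The dimension and the covariance matrix are arbitrary, and $p$ need only exceed about $\log\log n$.

The second contribution (Section 4.1) is the resulting strong approximation at the rate $\log n/\sqrt N$ for every $d$. For well-conditioned bases, heavy tails restrict how fine the partition may be but do not slow the rate.

Section 4.2 gives lower bounds valid for all couplings, and Section 4.3 treats the feasible statistic. Proofs are in Section 5, and Section 6 concludes.

### 1.1. Related Literature

For general series estimators, Belloni et al. [2] use Yurinskii's coupling [21] and need $K^5/n\to0$ for the usual bases. (Logarithms are ignored in this paragraph.) The condition $K^3/n\to0$ of CFF reappears in the work of Cattaneo, Feng and Shigida [5] on M-estimators. The coupling of Cattaneo, Masini and Underwood [6] lowers it to $K^2/n\to0$ when third moments vanish. Their higher-order version [7] matches further moments using non-Gaussian targets. Cattaneo and Yu [8] extend the constructions of [16, 19] and obtain $N^{-1/(d+2)}$ for Lipschitz local regression smoothers and $N^{-1/2}$ for Haar bases. The results in [9, 10] concern suprema or probabilities of rectangles, whereas the object here is the whole process.

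Zaitsev's coupling [22] has exponential tails, with constants polynomial in the dimension. The closest antecedents of Theorem 3.1 are two results on directional errors. Fang and Koike [13] control all directions in one coupling, for log-concave summands. Ruan [20], answering a conjecture of Fang, Su, Wang and Wang [14], allows general summands and controls the second moment of the error along each eigenvector of the covariance. Second moments alone lose a factor $\sqrt K$ in a maximum over $K$ directions.

Several ingredients of the proof are borrowed. Bounding transport by the integral of a velocity is due to Otto and Villani [18], and its directional form appears in [13]. Expanding the velocity in Hermite polynomials by exchangeable pairs is due to Bonis [3], and Bessel-type bounds on the resulting tensors are used in [14, 20]. The new steps are a velocity field adapted to an arbitrary covariance, and an Euler–Maclaurin identity that extends Bonis's cancellation of the third-order term to any order.

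### 1.2. Notation

The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, $\|\cdot\|_1$ the $\ell_1$ norm, $\|\cdot\|_F$ the Frobenius norm, and $\preceq$ the semidefinite order. The derivative in direction $x$ is $\partial_x$. Sample averages are written $\mathbb E_n$, and $\mathbb G_n=\sqrt n(\mathbb E_n-\mathbb E)$. Constants $C,c$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $n$. The probability space is enlarged whenever a coupling requires it.

## 2. Setup

Locality of the basis will not be needed, so the assumptions are stated for a general dictionary. All objects may depend on $n$.

**Assumption 1 (Data Generating Process).** The pairs $(x_i,\varepsilon_i)$ are i.i.d., $\mathbb E[\varepsilon_i|x_i]=0$, and $\sigma^2(\cdot)\asymp1$ uniformly on $\mathcal X$.

The two moment conditions are those of CFF:

- **(E)** $\sup_x\mathbb E[|\varepsilon_i|^3e^{|\varepsilon_i|}\,|\,x_i=x]\lesssim1$.
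- **(P)** $\sup_x\mathbb E[|\varepsilon_i|^{2+\nu}\,|\,x_i=x]\lesssim1$ for a fixed $\nu>0$.

**Assumption 2 (Dictionary).** The map $\psi:\mathcal X\to\mathbb R^K$ satisfies $\sup_x\|\psi(x)\|\le\xi$, where $\xi^2\gtrsim\log n$, and $Q=\mathbb E[\psi(x_i)\psi(x_i)^\top]$ satisfies $\|Q\|\lesssim1$. The index set $\mathcal A\subset\mathbb R^K$ lies in the absolutely convex hull of a finite set $\Theta$ with $\max_{\theta\in\Theta}\|\theta\|\lesssim1$ and $\log|\Theta|\lesssim\log n$.

With $V=\mathbb E[\psi(x_i)\psi(x_i)^\top\sigma^2(x_i)]$, the processes to be coupled are
$$t(a)=a^\top\mathbb G_n[\psi(x_i)\varepsilon_i],\qquad Z(a)=a^\top G_V,\qquad G_V\sim\mathsf N(0,V),\qquad a\in\mathcal A.$$
When $K\le n$, the condition on $\mathcal A$ holds for any bounded set with a $K^{-1/2}$-net of polynomial size: let $\Theta$ consist of the net and the coordinate vectors, all multiplied by two.

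CFF consider four estimators of a derivative $\partial^{\mathbf q}\mu$ of order $[\mathbf q]$. They are least squares ($j=0$) and three bias corrections ($j=1,2,3$), each of the form $\widehat\gamma_{\mathbf q,j}(x)^\top\mathbb E_n[\Pi_j(x_i)y_i]$. Let $\gamma_{\mathbf q,j}$ be the population version of $\widehat\gamma_{\mathbf q,j}$, let $V_j=\mathbb E[\Pi_j(x_i)\Pi_j(x_i)^\top\sigma^2(x_i)]$, and put $\Omega_j=\gamma_{\mathbf q,j}^\top V_j\gamma_{\mathbf q,j}$. Their Theorems 6.1 and 6.2 couple
$$t_j(x)=\frac{\gamma_{\mathbf q,j}(x)^\top\mathbb G_n[\Pi_j(x_i)\varepsilon_i]}{\sqrt{\Omega_j(x)}}\quad\text{with}\quad Z_j(x)=\frac{\gamma_{\mathbf q,j}(x)^\top G_{V_j}}{\sqrt{\Omega_j(x)}}.$$

The *CFF conditions* will mean their Assumptions 1–3 (design, quasi-uniform partition, local basis), their Assumption 5 if $j\ge1$, and $\log n\lesssim h^{-d}=o(n/\log n)$. By their Assumption 3 and Lemmas 8.1 and SA-2.1, these give $\dim\Pi_j\asymp h^{-d}$ and, uniformly in $x$,
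$$\|\Pi_j(x)\|\lesssim1,\quad\|\mathbb E[\Pi_j\Pi_j^\top]\|\lesssim h^d,\quad\|\gamma_{\mathbf q,j}(x)\|_1\lesssim h^{-d-[\mathbf q]},\quad\Omega_j(x)\asymp h^{-d-2[\mathbf q]}.\tag{2.1}$$
Lemma SA-2.1 also shows that the Gram matrix of any basis obeying their Assumption 3 has all eigenvalues of order $h^d$.

Call $\Pi_j$ *regular* if $\Pi_j=\Upsilon\check{\mathbf p}$ for such a basis $\check{\mathbf p}$ and a matrix $\Upsilon$ with bounded absolute row sums. This always holds for $j=0,1$. For $j=2,3$ it holds for splines and piecewise polynomials on a common partition [4, Remark 6.1].

## 3. A Dimension-Free Coupling

**Theorem 3.1 (Coupling).** *Let $X_1,\dots,X_n$ be independent centered random vectors in $\mathbb R^K$, with sum $S$ and $\Sigma=\operatorname{Cov}(S)$. Let $p\ge2$ be an integer with $e^p\ge\log(1+n)$, and let*
$$0<b\le\kappa\le\max\Big\{b,\ \tfrac1{2000}\sqrt{\lambda_{\min}(\Sigma)/p}\Big\},\qquad M_k=b\,\kappa^{k-1}(k\wedge p)^k .$$
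*Suppose that, for every integer $k\ge1$,*
$$\max_i\big(\mathbb E\|X_i\|^{2k}\big)^{1/2}\le M_k,\qquad\sum_i\mathbb E\big[\|X_i\|^kX_iX_i^\top\big]\preceq M_k\Sigma .\tag{3.1}$$
*Then there is $G\sim\mathsf N(0,\Sigma)$ such that, for a universal constant $C$,*
$$\mathbb P\big[|\theta^\top(S-G)|>Cbp\|\theta\|\big]\le e^{-p}\qquad\text{for every }\theta\in\mathbb R^K .$$

If $\|X_i\|\le b$, then (3.1) holds with $\kappa=b$, whatever $\Sigma$ is. More generally, the case $\kappa=b$ is a truncated Bernstein condition. A larger $\kappa$ permits rare large summands, at no cost in the bound, when $\Sigma$ is nondegenerate.

The theorem has uses outside regression. For $d\ge3$, the earlier bounds known to us for the following problem lose a power of $n$; see [11, 19].

**Corollary 3.2 (Empirical Distribution Function).** *Let $F_n$ be the empirical distribution function of a random sample from any distribution $F$ on $\mathbb R^d$. There are $F$-Brownian bridges $\mathbb B_n$ with*
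$$\sup_x|\sqrt n(F_n-F)(x)-\mathbb B_n(x)|=O_{\mathbb P}\big(n^{-1/2}\log^{d+1}n\big).$$

## 4. Uniform Inference

### 4.1. Strong Approximations

**Theorem 4.1 (Strong Approximation: General Series).** *Let Assumptions 1 and 2 hold, and write $\mathcal D=\sup_{a\in\mathcal A}|t(a)-Z(a)|$. In each case below there is a coupling with the stated property.*

*(i) Under (E), for any fixed $A>0$ and all large $n$, $\ \mathbb P[\mathcal D>C_A\,\xi\log n/\sqrt n]\le n^{-A}$.*

*(ii) Under (P), if $\lambda_{\min}(Q)\gtrsim1$ and $\xi^2n^{2/(2+\nu)}\log n=o(n)$, then $\mathcal D=O_{\mathbb P}(\xi\log n/\sqrt n)$.*

*(iii) Under (P), if $\xi n^{1/(2+\nu)}/\sqrt n=o(r_n^{-1})$, then $\mathcal D=o_{\mathbb P}(r_n^{-1})$.*

For trigonometric series $\xi^2\asymp K$, so part (i) gives a vanishing error whenever $K\log^2n/n\to0$.

To recover $t_j$, take $\psi=h^{-d/2}\Pi_j$ and $a=h^{d/2}\gamma_{\mathbf q,j}(x)/\sqrt{\Omega_j(x)}$. By (2.1), $\|a\|_1\lesssim1$. Assumption 2 therefore holds with $\xi\asymp h^{-d/2}$ and with $\Theta$ a multiple of the coordinate basis. If $\Pi_j$ is regular, use $h^{-d/2}\check{\mathbf p}$ and $\Upsilon^\top a$ instead, so that also $\lambda_{\min}(Q)\gtrsim1$. This gives the main result.

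**Theorem 4.2 (Strong Approximation: Partitioning).** *Let the CFF conditions hold, with any $d\ge1$ and $j\in\{0,1,2,3\}$, and write $\mathcal D_j=\sup_{x}|t_j(x)-Z_j(x)|$. There is a coupling with*
$$\mathcal D_j=O_{\mathbb P}\Big(\frac{\log n}{\sqrt{nh^d}}\Big)$$
*in each of the following cases:*

*(i) Condition (E) holds. The bound then holds with probability at least $1-n^{-A}$, for any fixed $A$ and a constant depending on $A$.*

*(ii) Condition (P) holds, $\Pi_j$ is regular, and $n^{2/(2+\nu)}\log n=o(nh^d)$.*

*Under (P) without regularity, there is a coupling with $\mathcal D_j=o_{\mathbb P}(r_n^{-1})$ whenever $n^{1/(2+\nu)}/\sqrt{nh^d}=o(r_n^{-1})$.*

For example, take linear splines with the mean-square optimal mesh $h\asymp n^{-1/(4+d)}$ and errors with four moments. For $d=1$ the rate improves from $n^{-3/20}$ to $n^{-2/5}\log n$. For $d=2$ the bound of CFF does not vanish, while Theorem 4.2 gives $n^{-1/3}\log n$.

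### 4.2. Lower Bounds

Let $x_i$ be uniform on $[0,1]^d$, and use the Haar basis on $K=h^{-d}\to\infty$ congruent cubes, with $N\ge\log n$. Let $\varepsilon_i$ have variance one and be independent of $x_i$.

**Theorem 4.3 (Optimality).** *In this model the following hold for every coupling of $t_0$ and $Z_0$.*

*(i) Let $\varepsilon_i$ equal $2$ with probability $1/5$ and $-1/2$ otherwise. Then $\mathbb P[\mathcal D_0\ge1/(8\sqrt N)]\to1$, and for large $n$*
$$\mathbb P\big[\mathcal D_0>\log n/(64\sqrt N)\big]\ge n^{-2}.$$
*If $K\ge n^{1/2+\delta}$ for a fixed $\delta\in(0,1/2)$, then $\mathbb P[\mathcal D_0\ge\delta\log n/(36\sqrt N)]\to1$.*

*(ii) If $n^{2/(2+\nu)}/(N\log n)\to\infty$, there are error laws satisfying (P) for which $\liminf_n\mathbb P[\mathcal D_0\ge\sqrt{\log n}]\ge1/4$.*

Thus the rate in Theorem 4.2(i) is exact, and $N/\log^2n\to\infty$ is necessary and sufficient to guarantee a vanishing error under (E). The side condition in Theorem 4.2(ii) is necessary up to a factor $\log^2n$.

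### 4.3. Application: Feasible Statistics and Confidence Bands

The feasible statistic is $\widehat T_j=(\widehat{\partial^{\mathbf q}\mu}_j-\partial^{\mathbf q}\mu)/(\widehat\Omega_j/n)^{1/2}$. Here $\widehat\Omega_j=\widehat\gamma_{\mathbf q,j}^\top\widehat V_j\widehat\gamma_{\mathbf q,j}$, and $\widehat V_j=\mathbb E_n[\Pi_j\Pi_j^\top\widehat\varepsilon_{i,j}^{\,2}]$ uses the residuals $\widehat\varepsilon_{i,j}=y_i-\widehat\mu_j(x_i)$. Let $m$ be the order of the basis and $\varrho$ the Hölder exponent in CFF. The standardized bias is of order $\mathsf b_n=\sqrt Nh^m$ for $j=0$ and $\mathsf b_n=\sqrt Nh^{m+\varrho}$ otherwise.

**Theorem 4.4 (Feasible Process).** *Let the CFF conditions and their Assumption 4 (approximation error) hold, with $\mathsf b_n\to0$.*

*(i) Let $r_n\gtrsim1$ and $\mathsf b_n=o(r_n^{-1})$. Assume either (E) and $\log^4n/N=o(r_n^{-2})$, or (P) and $n^{2/(2+\nu)}(\log n)^{(2+2\nu)/(2+\nu)}/N=o(r_n^{-2})$. Then there is a coupling with $\sup_x|\widehat T_j-Z_j|=o_{\mathbb P}(r_n^{-1})$.*

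*(ii) Assume either (E) and $\log^5n=o(N)$, or (P) with $\nu>2$, $\Pi_j$ regular and $n^{4/(2+\nu)}\log n=o(N)$. Then there is a coupling with $\sup_x|\widehat T_j-Z_j|=O_{\mathbb P}(\log n/\sqrt N+\mathsf b_n)$.*

The hypotheses of part (i) are those that CFF use to linearize the statistic, so the Gaussian approximation adds no restriction. Their confidence bands [4, Theorem 6.4] use Theorems 6.1 and 6.2 only through the conclusion of (i) with $r_n=\sqrt{\log n}$. The bands are therefore valid for every $d$ under the conditions of their plug-in Theorem 6.3 alone. For the supremum itself, comparable conditions were already available from [9].

## 5. Main Technical Lemmas and Proofs

### 5.1. Technical Lemmas

In this subsection and the next, constants are universal. Fix $p$ as in Theorem 3.1, put $P_k=k\vee p$ and $L=1000$, and let $g\sim\mathsf N(0,I_K)$ be independent of everything else.

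Errors are measured in the Orlicz norm
$$\|\zeta\|_*=\inf\{s>0:\mathbb E(|\zeta|/s-1)_+\le e^{-p}\}.$$
By Jensen's inequality, it contracts under conditional expectation and obeys Minkowski's integral inequality. Markov's inequality and $(u-1)_+\le u^r$ give
$$\mathbb P[|\zeta|>2\|\zeta\|_*]\le e^{-p},\qquad\|\zeta\|_*\le e^{p/r}\|\zeta\|_{L_r}\quad(r\ge1).\tag{5.1}$$
For $k\ge2$ put $\|\zeta\|_{(k)}=e^{k/2}\|\zeta\|_{L_r}$ with $r=2P_k/k\in[2,p]$. This norm dominates both $\|\zeta\|_*$ and $\|\zeta\|_{L_2}$.

Write $\mathsf d(W,W')\le s$ if the two laws have a coupling with $\|\theta^\top(W-W')\|_*\le s$ for all unit vectors $\theta$. Gluing couplings gives the triangle inequality. By (5.1) with $r=p$,
$$\mathsf d(W,W+\sqrt\lambda\,g)\le e\sqrt{\lambda p}.\tag{5.2}$$

Define $H_k(a)$ by $\exp(sa^\top g-s^2\|a\|^2/2)=\sum_ks^kH_k(a)/k!$. We use three standard facts [15]. First, $\mathbb E[H_k(a)H_k(a')]=k!(a^\top a')^k$. Second, $\|\zeta\|_{L_r}\le r^{k/2}\|\zeta\|_{L_2}$ for $r\ge2$ and $\zeta$ in the $k$th Wiener chaos (hypercontractivity). Third, for bounded measurable $\phi$ and positive definite $\Gamma$, derivatives in $w$ satisfy
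$$\partial_x^k\,\mathbb E\phi(w+\Gamma^{1/2}g)=\mathbb E[H_k(\Gamma^{-1/2}x)\,\phi(w+\Gamma^{1/2}g)].\tag{5.3}$$
The right side is at most $\|\phi\|_\infty\sqrt{k!}\,\|\Gamma^{-1/2}x\|^k$ in absolute value. This justifies all Taylor expansions below, and their termwise integration over bounded sets of $x$.

For $\Gamma\succeq\lambda I$ with $\lambda>0$, and $k\ge2$, define
$$A_t=\Gamma^{-1/2}e^{-t\Gamma^{-1}},\qquad J_k(x)=k\int_0^\infty\Gamma^{-1/2}A_tx\;H_{k-1}(A_tx)\,dt .$$
Let $\eta_1,\dots,\eta_n$ be independent random sub-probability measures supported in a fixed ball of $\mathbb R^K$, and put $\bar\eta=\sum_i\mathbb E\eta_i$. Set
$$\mathsf f_k=\sup_{\|\theta\|=1}\Big\|\int\theta^\top J_k\,d\Big(\sum_i\eta_i-\bar\eta\Big)\Big\|_{(k)},\qquad\mathsf m_k=\sup_{\|\theta\|=1}\Big\|\int\theta^\top J_k\,d\bar\eta\Big\|_{(k)}.$$

**Lemma 5.1 (Velocity Bounds).**

*(a) For $\phi\in C_c^\infty$, $\ \mathbb E[\partial_x^k\phi(w+\Gamma^{1/2}g)]=\mathbb E[J_k(x)^\top\nabla\phi(w+\Gamma^{1/2}g)]$.*

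*(b) Suppose that $\int\|x\|^{2k-2}d\eta_i\le s^2$ and $\int\|x\|^2d\eta_i\le\lambda/p$ almost surely for all $i$, and that $\int xx^\top d\bar\eta\preceq\beta\Gamma$. Then*
$$\mathsf f_k\le5^kP_k(P_k/\lambda)^{(k-2)/2}\,s\sqrt{\beta+1}.$$

*(c) If $k\ge3$ and $\int\|x\|^{k-2}xx^\top d\bar\eta\preceq s\Gamma$, then $\mathsf m_k\le5^kP_k(P_k/\lambda)^{(k-3)/2}s$.*

*Proof.* (a) With $x_t=e^{-t\Gamma^{-1}}x$ we have $\frac d{dt}\partial_{x_t}^k\phi=-k\,\partial_{x_t}^{k-1}\partial_{\Gamma^{-1}x_t}\phi$. Integrate over $t\ge0$ and apply (5.3) with $k-1$.

For the other parts fix a unit vector $\theta$. Put $u_t=A_t\Gamma^{-1/2}\theta$, $U=\int_0^\infty u_tu_t^\top dt$ and $r=2P_k/k$. Diagonalizing $\Gamma$ shows that
$$\int_0^\infty A_t^2\,dt=\tfrac12I,\quad\|A_t\|\le\lambda^{-1/2},\quad\|A_t\Gamma^{1/2}\|\le1,\quad\operatorname{tr}(\Gamma U)=\tfrac12,\quad\operatorname{tr}U\le\tfrac1{2\lambda}.\tag{5.4}$$

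(b) Hypercontractivity gives $\|H_{k-1}(a)\|_{L_r}\le(2P_k)^{(k-1)/2}\|a\|^{k-1}$. By (5.4) and Cauchy–Schwarz in $t$,
$$\|\theta^\top J_k(x)\|_{L_r}\le\alpha_k\|x\|^{k-1}(x^\top Ux)^{1/2},\qquad\alpha_k=k(2P_k)^{(k-1)/2}\lambda^{-(k-2)/2}.$$
Let $F_i=\int\theta^\top J_k\,d\eta_i$ and $z_i=\int x^\top Ux\,d\eta_i$. Conditionally on $\eta_i$, the $L_r$ norm of $F_i$ is at most $\alpha_ks\sqrt{z_i}$.

The $z_i$ are independent, $0\le z_i\le1/(2p)$, and $\sum_i\mathbb Ez_i\le\beta/2$. Since $e^u\le1+2u$ on $[0,1]$, we get $\mathbb E\exp(2p\sum_iz_i)\le e^{2p\beta}$. Hence $\mathbb P[\sum_iz_i>\beta+u/(2p)]\le e^{-u}$ for $u\ge0$, and so $\|\sum_iz_i\|_{L_{r/2}}\le\beta+1$.

Apply symmetrization and Khintchine's inequality conditionally on $g$, and then Minkowski's inequality conditionally on the $\eta_i$:
$$\Big\|\sum_i(F_i-\mathbb E[F_i|g])\Big\|_{L_r}\le2\sqrt r\,\Big\|\sum_iF_i^2\Big\|_{L_{r/2}}^{1/2}\le2\sqrt{P_k}\,\alpha_ks\sqrt{\beta+1}.$$
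The claim follows because $2k(2e)^{k/2}\le5^k$.

(c) The variable $\int\theta^\top J_k\,d\bar\eta$ lies in the chaos of order $k-1$. Its $L_2$ norm is $k\sqrt{(k-1)!}\,\|T\|_F$, where
$$T=\iint(u_t^\top x)(A_tx)^{\otimes(k-1)}\,d\bar\eta\,dt .$$
For a tensor $T'$ with $\|T'\|_F=1$, Cauchy–Schwarz over $x\ne0$ gives
$$\langle T,T'\rangle^2\le\iint\|x\|^{k-2}(u_t^\top x)^2\,d\bar\eta\,dt\;\iint\|x\|^{2-k}\langle T',(A_tx)^{\otimes(k-1)}\rangle^2\,d\bar\eta\,dt .$$
The first factor is at most $s\operatorname{tr}(\Gamma U)=s/2$. For the second, view $T'$ as a linear map from $\mathbb R^K$ to $(\mathbb R^K)^{\otimes(k-2)}$. The integrand is at most $\|x\|^{k-2}\|A_t^{\otimes(k-2)}T'A_tx\|^2$, so its $\bar\eta$-integral is at most
$$s\,\|A_t^{\otimes(k-2)}T'A_t\Gamma^{1/2}\|_F^2\le s\lambda^{3-k}\,\|(A_t\otimes I^{\otimes(k-3)})T'\|_F^2 .$$
By (5.4) this integrates over $t$ to $s\lambda^{3-k}/2$. Thus $\|T\|_F\le s\lambda^{(3-k)/2}/2$, and hypercontractivity finishes the proof. ∎

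Next let $U_0,S_0$ be random vectors defined jointly with the $\eta_i$, with $S_0$ bounded. Let $c_2>0$ and $c_3,c_4,\dots$ be constants. Given $\Gamma_0\succeq\lambda I$, put, for $\tau\in[0,1]$,
$$\Sigma_0=c_2\int xx^\top d\bar\eta,\qquad\Gamma_\tau=\Gamma_0+\tau\Sigma_0,\qquad W_\tau=U_0+\sqrt{1-\tau}\,S_0+\Gamma_\tau^{1/2}g .$$
For $\phi\in C_c^\infty$ let $\Phi(s)=\mathbb E_g\,\phi(U_0+\sqrt{1-\tau}\,s+\Gamma_\tau^{1/2}g)$, where only $g$ is integrated out.

**Lemma 5.2 (Transport).** *Suppose that, for all such $\phi$ and $\tau$,*
$$\mathbb E[S_0^\top\nabla\Phi(S_0)]=\sum_{k\ge2}c_k\sum_i\mathbb E\int\partial_x^k\Phi(S_0)\,\eta_i(dx).\tag{5.5}$$
*Suppose also that $\sum_{k\ge2}|c_k|\mathsf f_k+\sum_{k\ge3}|c_k|\mathsf m_k\le v(\tau)$ when $\Gamma=\Gamma_\tau$, for a bounded measurable function $v$. Then $\mathsf d(W_0,W_1)\le\int_0^1v(\tau)\,d\tau$.*

*Proof.* For $\tau<1$,
$$\frac d{d\tau}\mathbb E\phi(W_\tau)=\tfrac12\mathbb E\big[\operatorname{tr}(\Sigma_0\nabla^2\phi(W_\tau))-(1-\tau)^{-1/2}S_0^\top\nabla\phi(W_\tau)\big].$$
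Substitute (5.5) and write $\sum_i\eta_i=(\sum_i\eta_i-\bar\eta)+\bar\eta$. The $\bar\eta$ part of the term $k=2$ cancels the trace. By Lemma 5.1(a), the derivative equals $\mathbb E[\mathcal V_\tau^\top\nabla\phi(W_\tau)]$, where
$$\mathcal V_\tau=-\frac12\sum_{k\ge2}c_k(1-\tau)^{(k-2)/2}\Big[\int J_k\,d\Big(\sum_i\eta_i-\bar\eta\Big)+\mathbf 1\{k\ge3\}\int J_k\,d\bar\eta\Big].$$
The series converges in $L_2$. For unit $\theta$, both $\|\theta^\top\mathcal V_\tau\|_{L_2}$ and $\|\theta^\top\mathcal V_\tau\|_*$ are at most $v(\tau)$.

Let $\mathsf v_\tau(w)=\mathbb E[\mathcal V_\tau|W_\tau=w]$. A jointly Borel version is obtained by treating $\tau$ as an independent uniform variable. The laws of $W_\tau$ are weakly continuous and solve the continuity equation with velocity $\mathsf v_\tau$, and $\int_0^1\mathbb E\|\mathsf v_\tau(W_\tau)\|^2d\tau<\infty$. Under these conditions the superposition principle [1, Theorem 8.2.1] provides a process $\omega_\tau$ with absolutely continuous paths such that $\omega_\tau$ has the law of $W_\tau$ for every $\tau$, and $\dot\omega_\tau=\mathsf v_\tau(\omega_\tau)$ for almost every $\tau$. Consequently
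$$\|\theta^\top(\omega_1-\omega_0)\|_*\le\int_0^1\|\theta^\top\mathsf v_\tau(W_\tau)\|_*\,d\tau\le\int_0^1v(\tau)\,d\tau.\qquad∎$$

The last lemma replaces the bounded part of each summand by a Gaussian. It needs only second moments.

**Lemma 5.3 (Bounded Part).** *Let $X_i$ be independent, centered and square integrable, with sum $S$ and $\Sigma=\operatorname{Cov}(S)$. Let $R>0$ and $E_i=\{\|X_i\|\le R\}$, and suppose that*
$$\max_i\mathbb P[E_i^c]\le1/4,\qquad\sum_i\mathbb E[X_iX_i^\top\mathbf 1_{E_i^c}]\preceq\Sigma/3.$$
*Let $Y_i=\mathbb E[X_i|E_i]$ on $E_i$ and $Y_i=X_i$ otherwise. Put $\Sigma_2=\sum_i\operatorname{Cov}(Y_i)$, $\Sigma_1=\Sigma-\Sigma_2$ and $\lambda=L^2pR^2$. Then $\Sigma_2\preceq\Sigma/2\preceq\Sigma_1$ and*
$$\mathsf d\Big(S,\ \sum_iY_i+(\Sigma_1+\lambda I)^{1/2}g\Big)\le CpR.$$

*Proof.* Since $\mathbb E[X_i\mathbf 1_{E_i}]=-\mathbb E[X_i\mathbf 1_{E_i^c}]$, Cauchy–Schwarz gives $\operatorname{Cov}(Y_i)\preceq\mathbb E[X_iX_i^\top\mathbf 1_{E_i^c}]/\mathbb P[E_i]$. Hence $\Sigma_2\preceq4\Sigma/9$.

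Let $\mathcal G_i=\sigma(\mathbf 1_{E_i},Y_i)$, so that $Y_i=\mathbb E[X_i|\mathcal G_i]$. Take $U_0=\sum_iY_i$, $S_0=S-U_0$ and $\Gamma_0=\lambda I$. Then $\operatorname{Cov}(S_0)=\Sigma_1\preceq nR^2I$. Independently over $i$, let $X_i^*$ be a conditionally independent copy of $X_i$ given $\mathcal G_i$. Put $D_i=X_i^*-X_i$ and let $\eta_i$ be the point mass at $D_i$. Then $\|D_i\|\le2R$, the measure $\bar\eta$ is symmetric, and $\int xx^\top d\bar\eta=2\Sigma_1$.

*Step 1: the identity (5.5).* Let $f_i(s)=\Phi(S_0+sD_i)$ and $a_k=\sum_i\mathbb Ef_i^{(k)}(0)$. Because $\mathbb E[D_i|X_1,\dots,X_n]=Y_i-X_i$, the left side of (5.5) is $-a_1$. Exchanging $X_i$ and $X_i^*$ preserves the joint law, fixes $U_0$, and turns $f_i(s)$ into $f_i(1-s)$. Therefore $\sum_i\mathbb Ef_i^{(k)}(1)=(-1)^ka_k$.

With Bernoulli numbers $B_{2l}$ and the Bernoulli polynomial $B_{2p}(s)$, the Euler–Maclaurin formula applied to $f''$ reads
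$$\frac{f''(0)+f''(1)}2=\big[f'\big]_0^1+\sum_{l=1}^p\frac{B_{2l}}{(2l)!}\big[f^{(2l+1)}\big]_0^1-\int_0^1\frac{B_{2p}(s)}{(2p)!}f^{(2p+2)}(s)\,ds .$$
Take $f=f_i$, expand the last derivative around zero, take expectations and sum over $i$:
$$-a_1=\frac{a_2}2+\sum_{l=1}^p\frac{B_{2l}}{(2l)!}\,a_{2l+1}+\sum_{l\ge0}\frac{a_{2p+2+l}}{2\,l!}\int_0^1\frac{B_{2p}(s)}{(2p)!}s^l\,ds .$$
This is (5.5) with $c_2=1/2$, so $\Sigma_0=\Sigma_1$. The coefficient $c_k$ vanishes for even $k$ with $4\le k\le2p$. For odd $k$ the function $J_k$ is odd, so $\mathsf m_k=0$. Thus
$$c_k\mathsf m_k=0\qquad\text{for }3\le k\le2p+1.\tag{5.6}$$

Since $|B_{2l}(s)|\le(2l)!$ on $[0,1]$, we have $|c_k|\le1/((k-2p-2)_+)!$. It follows that
$$|c_k|(P_k/p)^{k/2}\le3^k.\tag{5.7}$$
This is immediate for $k\le6p$. For $k>6p$, use $(k-2p-2)!\ge(k/2e)^{k/2}$.

*Step 2: summation.* Since $\Sigma_1\preceq n\lambda I$, we have $2\Sigma_1\preceq\beta_\tau\Gamma_\tau$ with $\beta_\tau=2/(\tau+1/n)$. Apply Lemma 5.1(b) with $s=(2R)^{k-1}$ and Lemma 5.1(c) with $s=(2R)^{k-2}\beta_\tau$. By (5.7),
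$$|c_k|\mathsf f_k\le pR\,30^kL^{2-k}\sqrt{\beta_\tau+1},\qquad|c_k|\mathsf m_k\le pR\,30^kL^{3-k}\beta_\tau .$$
In view of (5.6), Lemma 5.2 applies with $v(\tau)=CpR(\sqrt{\beta_\tau+1}+e^{-p}\beta_\tau)$. Its integral is at most $CpR(1+e^{-p}\log(1+n))\le2CpR$. Finally, $W_0=S+\sqrt\lambda g$ and $W_1=\sum_iY_i+(\Sigma_1+\lambda I)^{1/2}g$, so (5.2) completes the proof. ∎

### 5.2. Proof of Theorem 3.1

By (3.1) with $k=1$, Lemma 5.3 applies with $R=3b$. It remains to replace $\sum_iY_i$ by a Gaussian. The Gaussian noise now present has covariance at least $\Sigma/2$, so no cancellation is needed.

Use Lemma 5.2 with $U_0=0$, $S_0=\sum_iY_i$ and $\Gamma_0=\Sigma_1+\lambda I$. The vector $S_0$ is bounded, because letting $k\to\infty$ in (3.1) gives $\|X_i\|\le\kappa p$. The restriction on $\kappa$ gives $\Gamma_0\succeq\lambda_2I$ with $\lambda_2=L^2p\kappa^2$.

Let $Y_i^*$ be an independent copy of $Y_i$ and $D_i=Y_i^*-Y_i$. Define
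$$w_i=\mathbf 1\{\|Y_i\|<\|Y_i^*\|\}+\tfrac12\mathbf 1\{\|Y_i\|=\|Y_i^*\|\},\qquad\eta_i(\cdot)=\mathbb E[w_i\mathbf 1\{D_i\in\cdot\}\,|\,Y_i].$$
Exchanging $Y_i$ and $Y_i^*$ turns $w_i$ into $1-w_i$. With $f_i(s)=\Phi(S_0+sD_i)$, this gives
$$\mathbb E[Y_i^\top\nabla\Phi(S_0)]=-\mathbb Ef_i'(0)=\mathbb E[w_i(f_i'(1)-f_i'(0))].$$
Hence (5.5) holds with $c_k=1/(k-1)!$. The same exchange shows that $\Sigma_0=\int xx^\top d\bar\eta=\Sigma_2\preceq\Gamma_\tau$.

If $w_i>0$, then $\|D_i\|\le2\|Y_i^*\|$. Jensen's inequality gives $\mathbb E\|Y_i\|^{2l}\le M_l^2$, so $\int\|x\|^{2l}d\eta_i\le(2^lM_l)^2$ for $l\ge1$. In particular, $\int\|x\|^2d\eta_i\le4b^2\le\lambda_2/p$.

Splitting according to $E_i$ gives $\sum_i\mathbb E[\|Y_i\|^lY_iY_i^\top]\preceq((3b)^l+M_l)\Sigma\preceq4^lM_l\Sigma$. Since $D_iD_i^\top\preceq2Y_iY_i^\top+2Y_i^*Y_i^{*\top}$ and $\Sigma\preceq2\Gamma_\tau$,
$$\int\|x\|^lxx^\top d\bar\eta\preceq2^{l+1}(1+4^l)M_l\Sigma\preceq40^lM_l\Gamma_\tau .$$

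Apply Lemma 5.1 with $\lambda_2$ in place of $\lambda$. In (b) take $\beta=1$ and $s=2^{k-1}M_{k-1}$, and in (c) take $s=40^{k-2}M_{k-2}$. The inequalities $(k\wedge p)\sqrt{P_k/p}\le k$ and $k^k/(k-1)!\le4^k$ yield
$$c_k\mathsf f_k\le pb\,40^kL^{2-k},\qquad c_k\mathsf m_k\le pb\,800^kL^{3-k}.$$
Both series converge, so $\mathsf d(W_0,W_1)\le Cpb$, where $W_1\sim\mathsf N(0,\Sigma+\lambda I)$. Together with Lemma 5.3 and (5.2), this gives $\mathsf d(S,G)\le Cpb$. The theorem follows from (5.1). ∎

### 5.3. Proof of Corollary 3.2

Every law on $\mathbb R^d$ is the image, under coordinatewise quantile maps, of a law with uniform marginals on $(0,1]$. It suffices to treat the latter. We use the dyadic factorization familiar from discrepancy theory [17].

Let $J=\lceil\log_2n\rceil$. Let $X_i$ list the centered indicators, at observation $i$, of all products of dyadic intervals of length at least $2^{-J}$. Each point lies in $(J+1)^d$ such boxes, so $\|X_i\|\le2(J+1)^{d/2}$. Each of the at most $(2n)^d$ boxes $(0,u]$ with $u\in2^{-J}\mathbb Z^d\cap(0,1]^d$ is a disjoint union of at most $(J+1)^d$ dyadic boxes. It therefore corresponds to a vector $\theta$ with $\|\theta\|\le(J+1)^{d/2}$. Theorem 3.1 with $p=\lceil(d+1)\log(2n)\rceil$ and a union bound give the claim on this grid.

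Extend $G/\sqrt n$ to a bridge using its conditional law. Rounding $u$ down to the grid changes $(0,u]$ within $d$ slabs, each of probability at most $1/n$. The $d2^J$ slabs contain $O_{\mathbb P}(\log n)$ observations each, uniformly, so rounding changes the empirical process by $O_{\mathbb P}(\log n/\sqrt n)$. By Dudley's entropy bound it changes the bridge by $O_{\mathbb P}(\sqrt{\log n/n})$. ∎

### 5.4. Proof of Theorem 4.1

By convexity it suffices to bound the maximum over $\Theta$. Let $p=\lceil\log|\Theta|+(A+1)\log n\rceil\asymp\log n$, taking $A=1$ in parts (ii) and (iii).

*Truncation.* For a level $B\to\infty$, put $\pi=e^{-B}$ under (E) and $\pi=B^{-2-\nu}$ under (P). In both cases $\mathbb E[\varepsilon_i^2\mathbf 1\{|\varepsilon_i|>B\}|x_i]\lesssim B^2\pi\to0$. Let $\mathcal F_i$ be the union of $\{|\varepsilon_i|>B\}$ and an independent event of probability $\pi$, so that $\pi\le\mathbb P[\mathcal F_i|x_i]\lesssim\pi$. Set $\bar\varepsilon_i=\varepsilon_i$ outside $\mathcal F_i$, and $\bar\varepsilon_i=\mathbb E[\varepsilon_i\mathbf 1_{\mathcal F_i}|x_i]/\mathbb P[\mathcal F_i|x_i]$ on $\mathcal F_i$. Then
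$$|\bar\varepsilon_i|\le C_1B,\qquad\mathbb E[\bar\varepsilon_i|x_i]=0,\qquad0\le\sigma^2(x_i)-\mathbb E[\bar\varepsilon_i^2|x_i]\lesssim B^2\pi .$$
By Jensen's inequality, $\bar\varepsilon_i$ inherits (E) or (P).

Put $X_i=\psi(x_i)\bar\varepsilon_i$ and $\bar V=\Sigma/n$. Then $S/\sqrt n=\mathbb G_n[\psi(x_i)\varepsilon_i]$ outside an event of probability $O(n\pi)$, and $0\preceq V-\bar V\preceq CB^2\pi I$. Since $\mathbb E[\bar\varepsilon_i^2|x_i]\gtrsim1$, condition (3.1) holds provided that $C\xi^k\chi_k\le M_k$ for all $k$, where
$$\chi_k=\sup_x\max\big\{\mathbb E[|\bar\varepsilon_i|^{k+2}|x_i=x],\ \mathbb E[\bar\varepsilon_i^{2k}|x_i=x]^{1/2}\big\}.$$
In that case, take $G$ from Theorem 3.1 and let $G_V$ be $G/\sqrt n$ plus an independent $\mathsf N(0,V-\bar V)$ vector. A union bound gives
$$\mathcal D\lesssim bp/\sqrt n+B\sqrt{\pi p}\qquad\text{with probability }1-O(n^{-A-1}+n\pi).\tag{5.8}$$

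*Part (i).* Take $B=2p$. Condition (E) and $|\bar\varepsilon_i|\le2C_1p$ give $\chi_k\le(C(k\wedge p))^k$. Thus $b=\kappa=C\xi$ is admissible, and (5.8) proves the claim.

*Part (iii).* Choose $B$ with $n^{1/(2+\nu)}=o(B)$ and $\xi B/\sqrt n=o(r_n^{-1})$. Then $n\pi\to0$ and $\chi_k\le(CB)^kB^{-(\nu\wedge1)}$. Since $\log B\gtrsim p$, for a large constant $C_2$ and all $k\ge1$,
$$\big(C_2(k\wedge p)/p\big)^k\ge e^{-p/(eC_2)}\ge B^{-(\nu\wedge1)}.$$
Hence $b=\kappa=C\xi B/p$ is admissible. Both terms in (5.8) are $O(\xi B/\sqrt n)$, because $\pi\le1/n$ and $p\lesssim\xi^2$.

*Part (ii), $\nu\ge1$.* Take $B=c\sqrt{n/p}/\xi$. The side condition gives $n\pi\to0$. Bounded third moments give $\chi_k\le C(C_1B)^{k-1}$. Since $\lambda_{\min}(\Sigma)\gtrsim n$, the values $b=C\xi$ and $\kappa=b\vee C_1B\xi$ are admissible if $c$ is small.

This time define $G_V=V^{1/2}\bar V^{-1/2}G/\sqrt n$. We have
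$$\|V^{1/2}-\bar V^{1/2}\|\le\lambda_{\min}(V)^{-1/2}\|V-\bar V\|\lesssim B^{-1}.$$
Therefore $\max_{\theta\in\Theta}|\theta^\top(G_V-G/\sqrt n)|=O_{\mathbb P}(\sqrt p/B)=O_{\mathbb P}(\xi p/\sqrt n)$. The error from Theorem 3.1 has the same order.

*Part (ii), $\nu<1$.* Do not truncate, and put $X_i=\psi(x_i)\varepsilon_i$. If $\|X_i\|>R_0\xi$, then $|\varepsilon_i|>R_0$. By (P), Lemma 5.3 therefore applies with $R=R_0\xi$ for a large constant $R_0$. It gives $\mathsf d(S,W)\lesssim p\xi$, where
$$W=\sum_iY_i+\Gamma^{1/2}g,\qquad\Gamma=\Sigma_1+\lambda I\succeq cnI.$$

We compare $W$ with $\mathsf N(0,\Sigma+\lambda I)$ in total variation by Lindeberg's method. For a Borel set $\mathcal B$, consider the function $w\mapsto\mathbb P[w+\Gamma^{1/2}g\in\mathcal B]$. By (5.3), its second-order Taylor remainder at an increment $x$ is at most $C(u^2\wedge u^3)\le Cu^{2+\nu}$, where $u=\|x\|/\sqrt n$. Replace the $Y_i$ one at a time by centered Gaussian vectors with the same covariances. Both $Y_i$ and its replacement have $(2+\nu)$th absolute moment $O(\xi^{2+\nu})$. The total variation distance is thus $O(n(\xi/\sqrt n)^{2+\nu})=o(1)$.

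A maximal coupling makes $W$ equal to a $\mathsf N(0,\Sigma+\lambda I)$ vector with probability tending to one. Removing the component $\lambda I$ costs $O(p\xi)$ by (5.2). The claim follows from (5.1) and a union bound. ∎

### 5.5. Proof of Theorem 4.3

On the $k$th cube, $t_0$ equals $T_k=N^{-1/2}\sum_i\mathbf 1\{x_i\in\text{cube }k\}\varepsilon_i$ and $Z_0$ equals $G_k$, where $G_1,\dots,G_K$ are independent standard normal variables.

(i) Each $T_k$ lies in $(2\sqrt N)^{-1}\mathbb Z$. Each $G_k$ is at distance at least $1/(8\sqrt N)$ from this lattice with probability tending to $1/2$, independently over $k$. This proves the first claim.

The other claims exploit skewness, as does the lower bound for maxima in [12]. Let $\varphi(u)=\mathbb Ee^{u\varepsilon_i}-1$. All moments of $\varepsilon_i$ are nonnegative, $\mathbb E\varepsilon_i^3=3/2$, and $\varphi(1)<1$. Hence $u^2/2+u^3/4\le\varphi(u)\le u^2$ on $[0,1]$. Since $\mathbb Ee^{sT_1}=(1+\varphi(s/\sqrt N)/K)^n$ and $\log(1+u)\ge u-u^2/2$, for $0<s\le\sqrt N/2$ we have
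$$\log\mathbb Ee^{sT_1}\ge\frac{s^2}2+\frac{s^3}{8\sqrt N},\qquad\mathbb Ee^{2sT_1}\le e^{4s^2}.\tag{5.9}$$

Take $s^2=\frac14\log n$ and $\Delta=s^2/(16\sqrt N)$. By (5.9) and Cauchy–Schwarz,
$$e^{s^2/2+2s\Delta}\le\mathbb Ee^{sT_1}\le e^{s^2/2+s\Delta}+e^{2s^2}\,\mathbb P[\mathcal D_0>\Delta]^{1/2}.$$
Thus $\mathbb P[\mathcal D_0>\Delta]\ge(s\Delta)^2/n\ge n^{-2}$ for large $n$.

For the last claim take $s^2=(\delta/4)\log n$. The variables $e^{sT_k}$ have nonpositive covariances, because $(1+2\varphi/K)^n\le(1+\varphi/K)^{2n}$. By Chebyshev's inequality, $\sum_ke^{sT_k}$ and $\sum_ke^{sG_k}$ equal their means up to relative errors $O_{\mathbb P}(e^{2s^2}/\sqrt K)=o_{\mathbb P}(N^{-1/2})$. Therefore
$$s\mathcal D_0\ge\log\sum_ke^{sT_k}-\log\sum_ke^{sG_k}\ge\frac{s^3}{8\sqrt N}-o_{\mathbb P}(N^{-1/2}),$$
which gives the claim.

(ii) Let $\varepsilon_i$ be a random sign times an independent magnitude, equal to $n^{1/(2+\nu)}$ with probability $1/n$ and to one otherwise. Rescale it to variance one. The scaling factor tends to one, and (P) holds. With probability at least $1-e^{-1}$, some magnitude is large. Condition on everything except the sign of the first such error. With conditional probability at least $1/2$, its cube has $|T_k|\gtrsim n^{1/(2+\nu)}/\sqrt N$, which is of larger order than $\sqrt{\log n}$. On the other hand, $\max_k|G_k|\le2\sqrt{\log n}$ with probability tending to one. ∎

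### 5.6. Proof of Theorem 4.4

(i) Under these hypotheses, Lemma 6.1 of CFF states that $\sup_x|\widehat T_j-t_j|=o_{\mathbb P}(r_n^{-1})$. Combine this with case (i) or the last sentence of Theorem 4.2.

(ii) Let $\delta_n=\sqrt{\log n/N}$, and let $T_j^\circ$ be $\widehat T_j$ with $\Omega_j$ in place of $\widehat\Omega_j$. Lemma SA-4.2, Theorem SA-4.1 and Lemma 8.1 of CFF apply and give, uniformly in $x$,
$$T_j^\circ-t_j=O_{\mathbb P}(\log n/\sqrt N+\mathsf b_n),\qquad T_j^\circ=O_{\mathbb P}(\sqrt{\log n}),$$
$$\widehat\mu_j-\mu=O_{\mathbb P}(\delta_n),\qquad\|\widehat\gamma_{\mathbf q,j}-\gamma_{\mathbf q,j}\|_1=O_{\mathbb P}(h^{-d-[\mathbf q]}\delta_n).$$
By Theorem 4.2 it suffices to show that $\sup_x|\widehat\Omega_j/\Omega_j-1|=O_{\mathbb P}(\delta_n)$. By (2.1), this holds if the largest absolute entry of $\widehat V_j-V_j$ is $O_{\mathbb P}(h^d\delta_n)$.

Let $\varpi$ range over the products of two coordinates of $\Pi_j(x_i)$. These are bounded, with $\mathbb E|\varpi|\lesssim h^d$. For $B=\delta_n^{-1/2}$, the hypotheses give $\max_i|\varepsilon_i|\le B$ with probability tending to one. The variables $\varpi\varepsilon_i^2\mathbf 1\{|\varepsilon_i|\le B\}$ are $O(B^2)$, have variance $O(h^d)$, and have mean within $O(h^dB^{-2})$ of $\mathbb E[\varpi\varepsilon_i^2]$. Bernstein's inequality and a union bound yield
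$$\max_\varpi|(\mathbb E_n-\mathbb E)[\varpi\varepsilon_i^2]|=O_{\mathbb P}(h^d\delta_n).$$
The same argument gives $\max_\varpi\mathbb E_n[|\varpi|(1+\varepsilon_i^2)]=O_{\mathbb P}(h^d)$. Since $|\widehat\varepsilon_{i,j}^{\,2}-\varepsilon_i^2|\le O_{\mathbb P}(\delta_n)(1+\varepsilon_i^2)$ uniformly in $i$, the required bound follows. ∎

## 6. Conclusion

The number of covariates affects the strong approximation rate of a partitioning-based $t$-statistic process only through the effective sample size $nh^d$. The same holds for general series, with $n/\xi^2$ in that role.

Three questions are left open. The lower bound in probability lacks the factor $\log n$ when $K\lesssim\sqrt n$. A factor $\log^2n$ separates the necessary and the sufficient side conditions under (P). Finally, under (P), the rate $\log n/\sqrt{nh^d}$ has not been established for bias corrections whose combined basis is not regular.
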